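# A short pathwise proof of the S-DUDE theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moon and Weissman proved that their shifting denoiser, the S-DUDE, does asymptotically as well on every individual sequence as the best sliding-window denoiser that may switch $m$ times in each context. We prove this with two telescoping sums, which bound the regret by a constant plus a single mean-zero random variable. The proof needs no counting of denoisers, no union bound over them, and no de-interleaving. It also weakens the hypothesis and removes the loss $\delta$ from the rate.

## 1. Setting and results

### The denoiser

The clean, noisy and reconstruction alphabets $\mathcal X,\mathcal Z,\hat{\mathcal X}$ are finite. A fixed sequence $x_1,x_2,\dots$ passes through a known memoryless channel $\Pi$ of full row rank. Thus the outputs $Z_t\sim\Pi(x_t,\cdot)$ are independent. The loss function is $\Lambda:\mathcal X\times\hat{\mathcal X}\to[0,\infty)$. We assume that $|\mathcal Z|,|\hat{\mathcal X}|\ge2$ and that $\Lambda$ is not constant; otherwise the regret $R$ defined below is identically zero.

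A *rule* is a map $s:\mathcal Z\to\hat{\mathcal X}$, and $N$ is the number of rules. Full row rank provides an *estimated loss* $\ell(z,s)$ satisfying
$$\sum_z\Pi(x,z)\,\ell(z,s)=\sum_z\Pi(x,z)\,\Lambda(x,s(z))\qquad\text{for all }x,s.$$
Fix any such $\ell$. Put $L=(\max\Lambda-\min\Lambda)+(\max\ell-\min\ell)$ and
$$\xi_t(s)=\Lambda(x_t,s(Z_t))-\ell(Z_t,s).$$
This is a function of $Z_t$ with mean zero and values in an interval of length $L$. In particular, $|\xi_t(s)|\le L$.

Let $k\ge0$, $I=\{k+1,\dots,n-k\}$, $T=n-2k\ge1$ and $0\le m\le T/2$. The *context* at time $t\in I$ is
$$C_t=(Z_{t-k},\dots,Z_{t-1},Z_{t+1},\dots,Z_{t+k}).$$
A sequence of rules $\sigma=(s_t)_{t\in I}$ is *admissible* if, for each $c\in\mathcal Z^{2k}$, the subsequence $(s_t)_{t:\,C_t=c}$ changes value at most $m$ times. Its true and estimated losses are
$$\Lambda(\sigma)=\sum_{t\in I}\Lambda(x_t,s_t(Z_t)),\qquad \ell(\sigma)=\sum_{t\in I}\ell(Z_t,s_t).$$

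The **S-DUDE** uses an admissible $\hat\sigma$ that minimizes $\ell(\sigma)$. Its output outside $I$ is arbitrary. The benchmark and the regret are
$$D=\frac1T\min_{\sigma\text{ admissible}}\Lambda(\sigma),\qquad R=\frac1T\Lambda(\hat\sigma)-D\ \ge0.$$
Let $\bar R$ be the S-DUDE's average loss over all $n$ positions, minus $D$. Then $|\bar R-R|\le 2kL/n$.

### What was known

For $m=0$ the S-DUDE is the DUDE of Weissman, Ordentlich, Seroussi, Verdú and Weinberger [2], who proved the rate $O(\sqrt{k|\mathcal Z|^{2k}/n})$. Viswanathan and Ordentlich [3] showed that its order $n^{-1/2}$ is optimal for fixed $k$.

For general $m$, let $h$ be the binary entropy in nats, and put
$$H=|\mathcal Z|^{2k}\big[T\,h(m/T)+(m+1)\ln N\big],\qquad B_n(\varepsilon)=2(k+1)\exp\Big(2H-\frac{T\varepsilon^2}{2(k+1)L^2}\Big).$$
The main theorem of Moon and Weissman is the following.

**Theorem A** ([1, Theorem 4]). *Let $k=k_n$ and $m=m_n$ satisfy $\sum_nB_n(\varepsilon)<\infty$ for every $\varepsilon>0$. Then, for every clean sequence:*

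*(a) $\bar R\to0$ almost surely;*

*(b) $E\bar R=O\Big(\sqrt{k|\mathcal Z|^{2k}(m/n)^{1-\delta}}\Big)$ for every $\delta>0$.*

In (b), a factor $k$ or $m$ equal to $0$ must be read as $1$, since the bound would otherwise vanish.

The only earlier proof I know is the original one; the sequel [4] quotes the theorem from it. That proof has five stages:

1. martingale concentration for a fixed sequence of rules;
2. extension to contexts, by splitting time into $k+1$ interleaved classes with optimized weights;
3. a double union bound over admissible sequences and an entropy estimate for their number, giving $P(R>\varepsilon)\le B_n(\varepsilon)$;
4. an analysis of the growth rates for which $B_n$ is summable;
5. a truncation that turns the tail bound into an expectation bound.

### What is new

Put
$$M=(m+1)|\mathcal Z|^{2k},\qquad \alpha=\frac{(2k+1)M}{T}.$$

**Theorem 1.** *For all $n,k,m$, every clean sequence and every $\varepsilon>0$,*
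$$ER\le4L\sqrt{N\alpha},\qquad P\big(R>4L\sqrt{N\alpha}+\varepsilon\big)\le\exp\Big(-\frac{\varepsilon^2T^2}{32\,n(k+1)^2N^2L^2}\Big).$$
*If $\alpha\to0$, then $\bar R\to0$ almost surely and $E|\bar R|=O(\sqrt\alpha)$.*

This contains Theorem A, with $\delta=0$ in (b). Its hypothesis is strictly weaker. For example, take $|\mathcal Z|=2$, $m=1$ and the largest $k$ with $k4^k\le n/\sqrt{\ln n}$. Then $\alpha\to0$, while $B_n(\varepsilon)\to\infty$.

The main contribution is the proof, which replaces the five stages by one inequality valid for every realization of the noise. The expectation bound uses only independence and linearity of expectation. Almost sure convergence uses Borel–Cantelli and one application of Azuma's inequality [5]:

> A martingale that starts at $0$ and has $n$ increments, each at most $d$ in absolute value, ends above $u>0$ with probability at most $e^{-u^2/(2nd^2)}$.

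**Section 2 is the complete proof of Theorems 1 and A.** Section 3 contains complements that this proof does not use.

**Credit for the ideas.** The clipped recursion below and its quadratic potential are those of projected gradient descent (Zinkevich [6]). Delayed iterates are analysed in [7]. The same recursion underlies the play operator and truncated variation [8]. Deriving probabilistic bounds from such deterministic inequalities is the approach of Rakhlin and Sridharan [9]. The Doob martingale in Step 3 is used for denoisers with bounded lookahead by Ordentlich [10]. What is new here is the use of these tools to control all switching denoisers at once.

## 2. The proof

Write $\Delta(\sigma)=\Lambda(\sigma)-\ell(\sigma)=\sum_t\xi_t(s_t)$. Let $\sigma^*$ attain the minimum in $D$. Since $\ell(\hat\sigma)\le\ell(\sigma^*)$,
$$TR\le\Delta(\hat\sigma)-\Delta(\sigma^*)\le2\max_{\sigma\text{ admissible}}|\Delta(\sigma)|.\tag{1}$$

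Fix $a>0$. For each context $c$ and rule $s$, keep a counter that adds up the errors $\xi_t(s)$ made in context $c$, but is confined to $[-a,a]$. Suppressing $(c,s)$ from the notation, set $b_t=0$ for $t\le k$. For $t\in I$, define the input, the level and the overflow of the counter by
$$y_t=\mathbf 1\{C_t=c\}\,\xi_t(s),\qquad b_t=\text{the point of }[-a,a]\text{ nearest to }b_{t-1}+y_t,\qquad v_t=b_{t-1}+y_t-b_t.$$
Clipping can only shorten a step. Overflow occurs only when $b_t=\pm a$, and it then has the sign of $b_t$. Hence
$$|b_t-b_{t-1}|\le|y_t|\le L,\qquad b_tv_t=a|v_t|.\tag{2}$$
Let $V=\sum_{t,c,s}|v_t(c,s)|$ be the total overflow.

**Step 1: the overflow controls every admissible sequence.** In each context, an admissible $\sigma$ consists of at most $m+1$ runs of a constant rule. So there are at most $M$ runs in all. A run of rule $s$ in context $c$, from time $i$ to time $j$, contributes to $\Delta(\sigma)$ exactly
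$$\sum_{t=i}^jy_t(c,s)=b_j(c,s)-b_{i-1}(c,s)+\sum_{t=i}^jv_t(c,s).$$
Different runs involve disjoint sets of triples $(t,c,s)$. Therefore
$$|\Delta(\sigma)|\le2aM+V.\tag{3}$$

**Step 2: bounding the overflow.** By (2), $|b_{t-1}-b_{t-k-1}|\le kL$, and
$$\begin{aligned}
2a|v_t|\ \le\ (b_t+v_t)^2-b_t^2\ &=\ b_{t-1}^2-b_t^2+2b_{t-1}y_t+y_t^2\\
&\le\ b_{t-1}^2-b_t^2+2b_{t-k-1}y_t+(2k+1)L|y_t|.
\end{aligned}\tag{4}$$
Divide by $a$ and sum over $t,c,s$. For each counter the squares telescope to $-b_{n-k}^2\le0$. Only one context occurs at each time, so $\sum_{c,s}|y_t(c,s)|\le NL$. We obtain
$$2V\le2W+\frac{(2k+1)NL^2T}{a},\qquad\text{where}\quad W=\sum_{t\in I}w_t,\quad w_t=\frac1a\sum_sb_{t-k-1}(C_t,s)\,\xi_t(s).$$
Together with (1) and (3), this gives
$$TR\le4aM+\frac{(2k+1)NL^2T}{a}+2W.$$
Choose $a=\frac L2\sqrt{(2k+1)NT/M}$. Then, for every realization of the noise,
$$\boxed{\,R\le4L\sqrt{N\alpha}+2W/T.\,}\tag{5}$$

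**Step 3: $W$ is centred and small.** The levels $b_{t-k-1}(c,s)$ are functions of $Z_1,\dots,Z_{t-1}$, and $C_t$ does not involve $Z_t$. So $Z_t$ enters $w_t$ only through the mean-zero factors $\xi_t(s)$. By independence,
$$E[w_t\mid Z_u,\ u\ne t]=0.$$
Thus $EW=0$, and (5) gives the expectation bound of Theorem 1.

Next, $|w_t|\le NL$. The conditional mean $E[w_t\mid Z_1,\dots,Z_i]$ equals $0$ for $i<t$ and equals $w_t$ for $i\ge t+k$. Hence the $i$-th increment of the martingale $E[W\mid Z_1,\dots,Z_i]$ involves only the terms with $i-k\le t\le i$. It is therefore at most $2(k+1)NL$ in absolute value. Azuma's inequality with $u=\varepsilon T/2$ gives the tail bound.

Finally, suppose $\alpha\to0$. For large $n$ we have $2k\le4^k\le M\le\alpha T\le T$. Consequently
$$k\le\log_4n,\qquad T\ge n/2,\qquad|\bar R-R|\le L\alpha.$$
The tail bound is then $\exp(-\Omega(n/\log^2n))$, which is summable. Borel–Cantelli gives $R\to0$, and so $\bar R\to0$, almost surely. Also $E|\bar R|\le4L\sqrt{N\alpha}+L\alpha$. This proves Theorem 1. ∎

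**Proof of Theorem A.** Fix $\varepsilon>0$. Summability gives $B_n(\varepsilon)<1$ for large $n$, so the exponent in $B_n(\varepsilon)$ is negative. Since $H\ge M\ln N$, this forces $\alpha<\varepsilon^2/(2L^2\ln N)$. Hence $\alpha\to0$, and Theorem 1 gives (a). For large $n$ we have $T\ge n/2$, and so
$$\alpha\le12\,|\mathcal Z|^{2k}\,\frac{\max(k,1)\max(m,1)}{n}.$$
This gives (b) for every $\delta\ge0$. ∎

## 3. Complements

Sections 3.1 and 3.2 recover the remaining performance guarantees of [1]. Sections 3.3 and 3.4 concern the sharpness of the rate.

### 3.1 The original finite-$n$ tail bound

Our proof bypasses the intermediate estimate $P(R>\varepsilon)\le B_n(\varepsilon)$ of [1, Theorems 2 and 3]. That estimate depends better on $N$ than Theorem 1 does, and has $k+1$ in place of $(k+1)^2$ in its exponent. For completeness, here is a short proof. It streamlines the original method, using Hölder's inequality in the manner of Janson [11].

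**Proposition 2.** $\displaystyle P(R>\varepsilon)\le2\exp\Big(H-\frac{T\varepsilon^2}{2(k+1)L^2}\Big)\le B_n(\varepsilon)$.

*Proof.* The set of admissible sequences depends on the noise, so a union bound needs a fixed index set. Let $\mathcal F$ consist of the tables of rules $f(t,c)$ for which each map $t\mapsto f(t,c)$ changes value at most $m$ times on $I$. Every admissible sequence has the form $(f(t,C_t))_t$ with $f\in\mathcal F$: extend each context's subsequence to $I$ without adding changes. The standard bound $\sum_{j\le m}\binom Tj\le e^{Th(m/T)}$ for $m\le T/2$ gives $|\mathcal F|\le e^H$.

Fix $f$. Split $S=\sum_t\xi_t(f(t,C_t))$ as $S_0+\dots+S_k$, according to $t$ modulo $k+1$. Given the outputs outside class $d$, the contexts in that class are fixed. The terms of $S_d$ are then independent and centred, each with values in an interval of length $L$.

Hoeffding's lemma [12] says that such a term $Y$ satisfies $Ee^{\lambda Y}\le e^{\lambda^2L^2/8}$ for all real $\lambda$. By Hölder's inequality,
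$$Ee^{\lambda S}\le\prod_{d=0}^k\big(Ee^{(k+1)\lambda S_d}\big)^{1/(k+1)}\le e^{(k+1)\lambda^2L^2T/8}.$$
Markov's inequality with $\lambda=\pm2\varepsilon/((k+1)L^2)$ gives
$$P(|S|>T\varepsilon/2)\le2e^{-T\varepsilon^2/(2(k+1)L^2)}.$$
Sum over $f$ and apply (1). ∎

### 3.2 Piecewise stationary sources

Let $(A_t)$ be a process with finitely many possible labels and at most $m_n$ changes up to time $n$. Given $A_1,\dots,A_n$, the clean blocks on which the label is constant are independent. A block with label $j$ is distributed as a segment of a stationary source $P_j$. Let $\mathbb D_n$ be the least expected average loss of any denoiser for the resulting process $X_1,\dots,X_n$.

**Corollary 3** (contains [1, Theorem 6]). *If $\alpha\to0$ and $k\to\infty$, the expected average loss of the S-DUDE is $\mathbb D_n+o(1)$.*

*Proof.* Let $e_j(r)$ be the least expected loss, under $P_j$, in estimating a clean symbol from the noisy window of radius $r$ around it. As $r$ grows, $e_j(r)$ decreases to a limit $e_j$.

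Condition on $A_1,\dots,A_n$. The block containing $t$ lies within radius $n$ of $t$, and the other blocks are independent of it. So every estimate of $X_t$ has conditional expected loss at least $e_{A_t}(n)\ge e_{A_t}$. Hence $\mathbb D_n\ge\frac1n\sum_tE\,e_{A_t}$.

Now use, at each time $t\in I$, the optimal radius-$k$ estimator for the source $P_{A_t}$. This defines an admissible sequence of rules. Its conditional expected loss at time $t$ is $e_{A_t}(k)$, except at the at most $2k(m+1)$ times whose window is not contained in one block. Therefore
$$ED\le\mathbb D_n+\max_j\big(e_j(k)-e_j\big)+O\big(k(m+1)/n\big)=\mathbb D_n+o(1).$$
The bounds of Theorem 1 are uniform in the clean sequence, so the S-DUDE's expected loss is $ED+o(1)$. It is at least $\mathbb D_n$ by definition. ∎

### 3.3 Removing the factor $k$

The factor $2k+1$ in (4) is needed only when a context can recur within $k$ steps, and few contexts can.

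**Proposition 4.** *Theorem 1 remains true with $\alpha$ replaced by $5M/T$.*

Thus $(m+1)|\mathcal Z|^{2k}=o(n)$ suffices for almost sure convergence. For $m=0$, this improves the rate in [2] by a factor of order $\sqrt k$.

*Proof.* Let $r(c)$ count the $p\in\{1,\dots,k\}$ for which $C_t=C_{t-p}=c$ is possible. Write $c=(c_i)_{0<|i|\le k}$. For such a $p$, we have $c_i=c_{i-p}$ whenever both are defined. So $c$ is determined by its first $p$ letters and $c_p$. Hence
$$\sum_cr(c)\le\sum_{p=1}^k|\mathcal Z|^{p+1}\le2|\mathcal Z|^{2k}.$$

Confine the counters of context $c$ to $[-a_c,a_c]$, where $a_c=(2r(c)+1)a$. Step 1 now gives
$$|\Delta(\sigma)|\le2(m+1)\sum_ca_c+V\le10aM+V.$$
If $y_t(c,s)\ne0$, at most $r(c)$ of that counter's previous $k$ inputs are nonzero. So (4) holds with $a_c$ in place of $a$, and with $2r(c)+1$ in place of $2k+1$. Dividing by $a_c$ and summing gives $2V\le2W+NL^2T/a$, where $w_t$ now has denominator $a_{C_t}$.

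Choosing $a=L\sqrt{NT/(20M)}$ yields (5) with $\alpha=5M/T$. Step 3 is unchanged. ∎

### 3.4 For fixed $k$, the rate cannot be improved in general

We apply the classical comparison of two equally good rules on each of $m+1$ blocks; see [3] for the case $m=0$.

**Proposition 5.** *Take Hamming loss and a binary symmetric channel with crossover probability $p\in(0,\frac12)$. Put $q=p(1-p)$. For every denoiser there is a clean sequence on which its expected average loss over $I$ is at least $ED+\frac q3\sqrt{(m+1)/T}$.*

*Proof.* Draw the clean symbols independently from Bernoulli$(p)$. The rules $s(z)=0$ and $s(z)=z$ are both Bayes optimal, with risk $p$. So every denoiser has expected average loss at least $p$.

Split $I$ into $m+1$ intervals, each of length at least $T/(2m+2)$. Using the better of the two rules on each interval is admissible. On an interval of length $l$, this has expected total loss $pl-\frac12E|S|$, where $S$ is the difference between the two rules' losses.

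Here $S$ is a sum of $l$ independent terms, each equal to $\pm1$ with probability $q$ for either sign, and to $0$ otherwise. Thus $ES^2=2ql$ and $ES^4\le8ql^2$. Hölder's inequality gives
$$E|S|\ge\frac{(ES^2)^{3/2}}{(ES^4)^{1/2}}\ge q\sqrt l.$$
Summing over the intervals, $ED\le p-\frac{q}{2\sqrt2}\sqrt{(m+1)/T}$. The claimed gap therefore holds on average over the clean sequence, and so for at least one clean sequence. ∎
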